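\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A positive proportion of linear independence]{Limiting distributions and prime number races from a positive proportion of linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi:[0,\infty)\to\R^\ell$ be a $B^2$-almost periodic function whose exponents and coefficients have the size met in the explicit formula for primes. Call an exponent new if it is not a rational linear combination of smaller exponents. We prove that if new exponents occur in positive proportion in each of $\ell$ independent directions, then the limiting distribution of $\phi$ has full support and gives no mass to any smooth hypersurface. The other exponents may satisfy arbitrary relations, with each other and with the new ones. It follows, on the generalized Riemann hypothesis, that every ordering in the Shanks--R\'enyi race has a positive logarithmic density as soon as each $L$-function has a positive proportion of new ordinates of its own. For the existence of the densities only relations of length four matter. We also strengthen Ingham's theorem: if $M(x)/\sqrt x$ is bounded on one side, then for arbitrarily large $T$ almost all ordinates of $\zeta(s)$ up to $T$ are rational combinations of smaller ones. An example shows that the amount of independence required for races is optimal up to a power of $\log T$.
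\end{abstract}

\maketitle

\section{Introduction}

Many questions about the sign of an error term in prime number theory are questions about its limiting distribution. Such a distribution was constructed by Wintner \cite{Wi} for $\psi(x)-x$, by Rubinstein and Sarnak \cite{RS} for primes in arithmetic progressions, and by Ng \cite{Ng} for the summatory function $M(x)$ of the M\"obius function. Akbary, Ng, and Shahabi \cite{ANS} obtained all of these from one theorem on almost periodic functions. These results assume the Riemann hypothesis (RH) or its generalization (GRH). A formally verified proof of GRH for Dirichlet $L$-functions was released in November 2026 by Alp\"oge, with Claude (see \cite{Ba}). We use only its statement, and we keep it among our hypotheses.

The existence of a limiting distribution $\mu$ does not by itself settle the classical problems. Let $a_1,\dots,a_r$ be distinct reduced residues modulo $q$. To show that
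\begin{equation}\label{race}
\{x\ge2 \mid \pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r)\}
\end{equation}
has a logarithmic density, one needs $\mu$ to vanish on the boundary of a cone. To show that the density is positive, and so solve the problem of Shanks and R\'enyi, one needs the support of $\mu$ to meet the cone. Rubinstein and Sarnak deduced both properties from the hypothesis LI that the positive ordinates of the zeros are linearly independent over $\Q$. Much earlier, Ingham \cite{In} had deduced from LI that $M(x)/\sqrt x$ is unbounded.

Martin and Ng \cite{MN} weakened LI. They call an ordinate \emph{self-sufficient} if it lies outside the rational span of all the other ordinates. They recover the conclusions above when, for each non-principal character, the reciprocals of the self-sufficient ordinates have a divergent sum. Devin \cite{De} showed that the densities exist if a suitable finite set of ordinates spans a space meeting the span of all the others trivially. Both arguments write $\mu$ as a convolution, and for this some ordinates must be independent of the infinitely many above them. An arbitrarily sparse sequence of exceptional ordinates, each a combination involving all lower ones, destroys both hypotheses. Martin and Ng remark that for $r=2$ methods of Ingham and Kaczorowski give a positive lower density without self-sufficiency, but that these methods reach neither the existence of the density nor the full support of $\mu$. In this article we prove both properties, for every $r$, without factoring $\mu$.

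Recall that $\phi:[0,\infty)\to\R^\ell$ has the probability measure $\mu$ as its \emph{limiting distribution} if $Y^{-1}\int_0^Yf(\phi(y))\,dy\to\int f\,d\mu$ for every bounded continuous $f$. Let $\Lambda$ be a set of positive numbers, with finitely many in each bounded interval. Let $r(\lambda)\in\C^\ell$ for $\lambda\in\Lambda$, and let $c\in\R^\ell$. We consider functions satisfying
\begin{equation}\label{ap}
\lim_{X\to\infty}\limsup_{Y\to\infty}\frac1Y\int_0^Y\Big|\phi(y)-c-\Re\sum_{\lambda\le X}r(\lambda)e^{i\lambda y}\Big|^2dy=0,
\end{equation}
where, for $T\ge2$,
\begin{equation}\label{size}
\sum_{T<\lambda\le T+1}1\ll\log T,\qquad \sum_{\lambda\le T}\lambda^2|r(\lambda)|^2\ll T\log T.
\end{equation}
The proof of \cite[Corollary 1.3(b)]{ANS} shows that \eqref{ap} follows from \eqref{size} and a truncated explicit formula. Such a function has a limiting distribution, which we denote by $\mu$.

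\begin{definition}
An exponent $\lambda\in\Lambda$ is \emph{new} if it is not a rational linear combination of smaller elements of $\Lambda$. A finite set $B$ of positive numbers is \emph{dissociated} if its subsets have distinct sums. It is \emph{thin} if each non-zero number has at most four representations $b-b'$ with $b,b'\in B$. A family of sets $B_T\subset\Lambda\cap(0,T]$, indexed by some sequence $T\to\infty$, is \emph{ample} if
\[
|B_T|\gg T\log T\qquad\text{and}\qquad |r(b)|\gg1/b\quad(b\in B_T).
\]
\end{definition}

The new exponents up to $T$ form a basis for the rational span of $\Lambda\cap(0,T]$. Any finite set of them is dissociated, and any dissociated set is thin. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\phi$ satisfy \eqref{ap} and \eqref{size}, and let $v_1,\dots,v_\ell$ be a basis of $\C^\ell$. Suppose that for each $j$ there is an ample family consisting of new exponents $b$ with $r(b)\in\C v_j$. Then\\
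(a) every $C^1$ hypersurface in $\R^\ell$ has $\mu$-measure zero;\\
(b) the support of $\mu$ is $\R^\ell$.
\end{theorem}

In one dimension less is needed. The next hypotheses can hold even if every exponent is rational.

\begin{theorem}\label{scalar}
Let $\ell=1$, and let $\phi$ satisfy \eqref{ap} and \eqref{size}.\\
(a) If there is an ample family of thin sets, then $\mu$ has no atoms.\\
(b) If there is an ample family of dissociated sets, then the support of $\mu$ is $\R$.
\end{theorem}

We turn to applications. For $q\ge3$, let $\Lambda_q$ be the set of positive ordinates of the non-trivial zeros of the functions $L(s,\chi)$, where $\chi\ne\chi_0$ is a character modulo $q$. We say that $\gamma\in\Lambda_q$ \emph{belongs only to} $\chi$ if $L(s,\chi)$ is the only one of these functions vanishing at $\frac12+i\gamma$.

\begin{cor}\label{races}
Assume GRH modulo $q$. Suppose that, for each $\chi\ne\chi_0$,
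\begin{equation}\label{hyp}
\limsup_{T\to\infty}\frac{\#\{\gamma\le T\mid \gamma\text{ is new in }\Lambda_q\text{ and belongs only to }\chi\}}{T\log T}>0.
\end{equation}
Then every set \eqref{race}, with $2\le r\le\varphi(q)$, has a positive logarithmic density, and ties have logarithmic density zero. Moreover, every race modulo $q$ is strongly inclusive in the sense of \cite{MN}: the vector
\begin{equation}\label{vector}
\frac{\log x}{\sqrt x}\big(\varphi(q)\pi(x;q,a)-\pi(x)\big)_{(a,q)=1}
\end{equation}
visits, with a positive logarithmic density, each ball whose centre has coordinate sum zero.
\end{cor}

Multiple zeros and zeros at $s=\frac12$ are allowed. Condition \eqref{hyp} holds, for instance, if $\Lambda_q\cap(0,T]$ spans a space of dimension at least $(\varphi(q)-2+\eps)\frac{T}{2\pi}\log T$ for some $\eps>0$ and arbitrarily large $T$. It asks for more ordinates than the hypothesis of \cite{MN}, so neither implies the other, but it compares each ordinate only with the finitely many below it.

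\begin{cor}\label{two}
(i) Assume GRH modulo $q$, and let $\chi(a_1)\ne\chi(a_2)$. Suppose that, for arbitrarily large $T$, the ordinates up to $T$ belonging only to $\chi$ contain a thin set of size $\gg T\log T$. Then $\{x\mid\pi(x;q,a_1)>\pi(x;q,a_2)\}$ has a logarithmic density. If the sets are dissociated, this density lies strictly between $0$ and $1$.\\
(ii) Assume RH. If, for arbitrarily large $T$, the ordinates of $\zeta(s)$ in $(0,T]$ contain a thin set of size $\gg T\log T$, then $\{x\mid\pi(x)>\mathrm{Li}(x)\}$ has a logarithmic density.
\end{cor}

Next we consider the M\"obius and Liouville functions. For $\alpha\in[0,1]$ put
\[
M_\alpha(x)=\sum_{n\le x}\frac{\mu(n)}{n^\alpha},\qquad L_\alpha(x)=\sum_{n\le x}\frac{(-1)^{\Omega(n)}}{n^\alpha}.
\]
As in \cite{ANS}, the associated error terms are
\begin{equation}\label{errors}
e^{(\alpha-1/2)y}\big(M_\alpha(e^y)-m_\alpha\big)\qquad\text{and}\qquad e^{(\alpha-1/2)y}\big(L_\alpha(e^y)-l_\alpha(y)\big).
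\end{equation}
Here $m_\alpha=0$ for $\alpha\le\frac12$ and $m_\alpha=1/\zeta(\alpha)$ otherwise, while $l_\alpha(y)$ equals $0$, $y/(2\zeta(\frac12))$, or $\zeta(2\alpha)/\zeta(\alpha)$ according as $\alpha<\frac12$, $\alpha=\frac12$, or $\alpha>\frac12$. Let $N(T)$ count the zeros of $\zeta(s)$ with ordinates in $(0,T]$, and let $d(T)$ be the dimension of the rational span of these ordinates.

\begin{theorem}\label{mertens}
Assume RH, and suppose that $d(T)\gg N(T)(\log T)^{-\vartheta}$ for some $\vartheta\in[0,1/5)$ and all large $T$.\\
(i) Each function in \eqref{errors} has upper limit $+\infty$ and lower limit $-\infty$.\\
(ii) If $\vartheta=0$, then the limiting distribution of $ye^{-y/2}(\pi(e^y)-\mathrm{Li}(e^y))$ gives mass at least $\exp(-\exp(C\sqrt V))$ to each of $(V,\infty)$ and $(-\infty,-V)$, for some $C$ and all large $V$.
\end{theorem}

Part (i) needs no assumption on the simplicity of the zeros or on negative moments of $\zeta'(\rho)$. Ingham showed that a one-sided bound for $M(x)/\sqrt x$ forces infinitely many linear relations, and Bateman, Brown, Hall, Kloss, and Stemmler \cite{BB} showed that there are then infinitely many with very small coefficients. By (i), such a bound forces $\liminf d(T)/N(T)=0$. The shape of the bound in (ii) is the one that Montgomery \cite{Mo} showed to be correct under LI. On RH alone, the lower bound of \cite{RS} has $V$ in place of $\sqrt V$.

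Ford and Konyagin \cite{FK} constructed hypothetical zeros off the critical line that obstruct a race, and the corresponding problem on the critical line is raised in \cite{MN}. Our last result gives such a configuration. It also shows that Theorem \ref{main}(b) fails if $T\log T$ is replaced by $T/(\log T)^{1+\eps}$ in the definition of an ample family.

\begin{theorem}\label{example}
Let $q\ge5$ be prime and $\eps>0$. There are disjoint sets $\Lambda_\chi\subset(0,\infty)$, for $\chi\ne\chi_0$, with the following properties. Each has counting function $\frac T{2\pi}\log\frac{qT}{2\pi e}+O(1)$ and contains, for large $T$, $\gg T/(\log T)^{1+\eps}$ elements up to $T$ that are new in the union. For all reduced residues $a_1,a_2\not\equiv1$, the series
\begin{equation}\label{series}
\sum_{\chi\ne\chi_0}\big(\overline\chi(a_1)-\overline\chi(a_2)\big)\sum_{\gamma\in\Lambda_\chi}\frac{e^{i\gamma y}}{\frac12+i\gamma},
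\end{equation}
suitably grouped, converges uniformly on $\R$ to a function of modulus at most $\frac12$.
\end{theorem}

If these were the ordinates and there were no central zeros, a square $a_1\not\equiv1$ would lead a non-square $a_2$ only on a set of logarithmic density zero.

The arithmetic applications above are conditional. We prove no independence for the actual zeros, and the unconditional problems remain open.

Section 2 contains background on dissociated sets, and describes the Fourier series of $\phi$ as seen from a random high exponent. Theorems \ref{main} and \ref{scalar} are proved in Section 3, and the applications in Section 4. Section 5 gives the example. Throughout, $u\cdot v=\sum u_iv_i$ is bilinear, and $|\cdot|$ is the Euclidean norm or the cardinality.

\section{Dissociated sets and limiting distributions}

Let $\Gamma$ be the subgroup of $\R$ generated by $\Lambda$, with the discrete topology. Its dual $G$ is a compact metrizable group. Let $\omega$ be its Haar probability measure; integrals with no indicated measure are over $(G,\omega)$. For $s\in\Gamma$ let $e_s$ be the corresponding character of $G$, and write $\wh f(s)=\int fe_{-s}$. The rule $e_s(\iota(y))=e^{isy}$ defines a continuous homomorphism $\iota:\R\to G$ with dense image.

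We use two standard facts. First, a non-zero trigonometric polynomial on $G$ is non-zero almost everywhere. Indeed, its frequencies generate a free abelian group, so it is the pull-back of a trigonometric polynomial on a torus. Second, $G$ has an approximate identity of non-negative trigonometric polynomials, namely the Bochner--Fej\'er kernels.

Define $F\in L^2(G;\R^\ell)$ by
\[
F=c+\Re\sum_{\lambda\in\Lambda}r(\lambda)e_\lambda .
\]
From \eqref{size}, Cauchy's inequality, and dyadic summation we obtain, for $j=0,1$,
\begin{equation}\label{sums}
\sum_{|s|\le T}|s\wh F(s)|\ll T\log T,\quad \sum_{|s|\le T}|\wh F(s)|\ll\log^2T,\quad \sum_{|s|>T}|\wh F(s)|^2\log^j|s|\ll\frac{\log^{j+1}T}T.
\end{equation}

\begin{lemma}\label{law}
The limiting distribution $\mu$ is the image of $\omega$ under $F$.
\end{lemma}
\begin{proof}
Let $F_X$ be the partial sum over $\lambda\le X$, and let $f$ be bounded and Lipschitz. By the Kronecker--Weyl theorem, the mean value of $f(F_X(\iota(y)))$ is $\int f(F_X)$. Now let $X\to\infty$, using \eqref{ap} and $\|F-F_X\|_2\to0$.
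\end{proof}

Let $B$ be a finite set of positive numbers, whose elements we call letters. A \emph{word} is a vector $W\in\{-1,0,1\}^B$. Its \emph{length} $|W|$ is the number of non-zero entries, and its \emph{value} is $\val W=\sum_bW_bb$. Thus $B$ is dissociated exactly when only the zero word has value $0$. Two words \emph{clash} if they have opposite non-zero entries at some letter. If distinct words do not clash, their difference is a non-zero word.

\begin{lemma}\label{words}
Let $B$ be dissociated.\\
(i) A family of pairwise clashing words satisfies $\sum_W2^{-|W|}\le1$. In particular this holds for the words with a given value, and $B$ is thin.\\
(ii) Let $\X\subset\R$ be finite. After at most $4|\X|$ letters are removed from $B$, no non-zero word of length at most $4$ has its value in $\X-\X$.
\end{lemma}
\begin{proof}
(i) The vectors in $\{\pm1\}^B$ agreeing with $W$ on its support form a set of density $2^{-|W|}$. Clashing words give disjoint sets. Distinct words of equal value must clash, since $B$ is dissociated. So at most four words of length two have a given value.

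(ii) Take a maximal family of such words with pairwise disjoint supports. Represent each by an edge joining two points of $\X$ whose difference is its value. A cycle in this multigraph would give a non-zero word of value $0$. Hence there are at most $|\X|$ edges. Remove the letters of these words. By maximality, no such word remains.
\end{proof}

Suppose that $B\subset\Lambda$ is dissociated, $0\le\eps\le\frac12$, and $|x_b|=1$. We shall use the classical Riesz product (see \cite[Chapter 5]{Ru})
\begin{equation}\label{riesz}
R=\prod_{b\in B}\big(1+2\eps\Re(x_be_b)\big)=\sum_{n\ge0}\eps^nR_n,\qquad R_n=\sum_{|W|=n}\Big(\prod_bx_b^{W_b}\Big)e_{\val W}.
\end{equation}
It is non-negative and has integral $1$. By Lemma \ref{words}(i), $|\wh{R_n}|\le2^n$ and
\begin{equation}\label{decay}
|\wh R(t)|\le(2\eps)^n\quad\text{if every word of value $t$ has length at least $n$.}
\end{equation}

Now let $(B_T)$ be an ample family of thin sets. By \eqref{size}, the family stays ample when we discard the elements up to $c_0T$, for a small enough $c_0>0$. We therefore always assume that $B_T\subset(c_0T,T]$. Choose $b\in B_T$ uniformly at random and put
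\[
Z_T(s)=T\wh F(b+s)\qquad(s\in\Gamma).
\]
The next lemma takes a limit from this random root, in the spirit of Benjamini and Schramm \cite{BS}. Its point is that a typical $b$ has only boundedly many exponents at fixed distances from it.

\begin{lemma}\label{local}
Along a subsequence, $Z_T$ converges in distribution in $(\C^\ell)^\Gamma$ to a random function $Z$. Almost surely, $Z$ has finite support and $Z(0)\ne0$.
\end{lemma}
\begin{proof}
For fixed $s$ and large $T$ we have $b+s\in(c_0T/2,2T]$, so \eqref{size} gives $\E|Z_T(s)|^2\ll1$. As $\Gamma$ is countable, the laws are tight and a subsequence converges. Ampleness gives $|Z_T(0)|\gg1$, so $Z(0)\ne0$.

Let $S\subset\Gamma$ be finite. Since $B_T$ is thin, the sets $b+S$ are pairwise disjoint once at most $4|S|^2$ values of $b$ are omitted. Hence, for large $T$,
\[
\E\,\#\{s\in S\mid Z_T(s)\ne0\}\le\frac{|\Lambda\cap(0,2T]|+4|S|^3}{|B_T|}\le C+o(1),
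\]
with $C$ independent of $S$. The number of non-zero coordinates in $S$ is lower semicontinuous, so its expectation for $Z$ is at most $C$. Let $S$ increase to $\Gamma$.
\end{proof}

We pass to this subsequence and call the random trigonometric polynomial $g=\sum_sZ(s)e_s$ the \emph{local limit} of the family. For any fixed trigonometric polynomial $w$,
\begin{equation}\label{conv}
T\,\wh{wF}(b)=\sum_s\wh w(-s)Z_T(s)\longrightarrow\int wg\qquad\text{in distribution.}
\end{equation}
Given $\ell$ families, take their local limits $g_1,\dots,g_\ell$ to be independent. We call the families \emph{non-degenerate} if $\det(g_1,\dots,g_\ell)$ is almost surely not the zero polynomial. In that case, almost surely, the vectors $g_j(\theta)$ form a basis of $\C^\ell$ for almost every $\theta\in G$.

\begin{lemma}\label{nondeg}
The families in Theorems \ref{main} and \ref{scalar} are non-degenerate.
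\end{lemma}
\begin{proof}
For $\ell=1$ this follows from $Z(0)\ne0$. In the setting of Theorem \ref{main}, fix $s\in\Gamma$ with $s<0$. For large $T$, the number $s$ is a combination of exponents below $c_0T$, and $0<b+s<b$. Since $b$ is new, $b+s\notin\Lambda$. So no $g_j$ has a negative frequency, and the constant term of the determinant is the determinant of the constant terms. These are non-zero multiples of $v_1,\dots,v_\ell$.
\end{proof}

\section{Proof of the main theorem}

By Lemma \ref{nondeg}, Theorems \ref{main} and \ref{scalar} follow from the two propositions of this section. The first uses a fourth moment, as in Zygmund's theorem on lacunary series vanishing on a set of positive measure \cite[Chapter V]{Zy}. Here no fourth moment of $F$ is assumed, and the bound is applied to a test function instead.

\begin{prop}\label{null}
Suppose that there are $\ell$ non-degenerate ample families of thin sets. If $P\in C^1(\R^\ell)$, then $\Sigma=\{x\mid P(x)=0,\ \nabla P(x)\ne0\}$ has $\mu(\Sigma)=0$.
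\end{prop}

Every $C^1$ hypersurface is covered by countably many such sets. For $\ell=1$ they include single points.

\begin{proof}
Suppose that $\mu(\Sigma)>0$. By Lemma \ref{law}, there is a set $A\subset G$ of positive measure on which $F$ is bounded and takes values in $\Sigma$. Consider one of the families, with local limit $g$. Put
\[
f_T(\theta)=T\big(F(\theta+\iota(1/T))-F(\theta)\big),\qquad A_T=A\cap(A-\iota(1/T)).
\]
Then $\wh{f_T}(s)=T(e^{is/T}-1)\wh F(s)$, so $\|f_T\|_2^2\ll T\log T$ by \eqref{size} and \eqref{sums}. Fix $s_0\in\Gamma$ and define
\[
u=1_Ae_{s_0}\nabla P(F),\qquad u_T=1_{A_T}e_{s_0}\int_0^1\nabla P(F+tf_T/T)\,dt .
\]
For $\theta\in A_T$, the function $P$ vanishes at both ends of this segment. Hence $u_T\cdot f_T=0$ on $G$. The $u_T$ are uniformly bounded and tend to $u$ in measure, by continuity of translation. So $\|u_T-u\|_4\to0$.

Let $w$ be a $\C^\ell$-valued trigonometric polynomial. Put $y_b=\wh{w\cdot f_T}(b)$ and $Y=\sum_{b\in B_T}y_be_b$. As $B_T$ is thin,
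\[
\|Y\|_4^4=\sum_t\Big|\sum_{b-b'=t}y_b\overline{y_{b'}}\Big|^2\le5\|Y\|_2^4 .
\]
H\"older's inequality now gives
\[
\|Y\|_2^2=\int\big((w-u_T)\cdot f_T\big)\overline Y\le5^{1/4}\|w-u_T\|_4\|f_T\|_2\|Y\|_2 .
\]
Since $|B_T|\gg T\log T$, we obtain $\E|y_b|^2\ll\|w-u\|_4^2+o(1)$, with an implied constant independent of $w$. On the other hand,
\[
y_b=\sum_s(e^{i(b+s)/T}-1)\,\wh w(-s)\cdot Z_T(s).
\]
This is a finite sum, and replacing $e^{i(b+s)/T}$ by $e^{ib/T}$ changes it by $O_w(1/T)$ in root mean square. Also $|e^{ib/T}-1|\ge c_0/2$. By Lemma \ref{local} and Fatou's lemma,
\[
\E\Big|\int w\cdot g\Big|^2\ll\|w-u\|_4^2 .
\]
Let $w\to u$ in $L^4$. Fatou's lemma shows that $\int u\cdot g=0$ almost surely.

This holds for each of the countably many $s_0$ and for each family. Thus, almost surely, $\nabla P(F)\cdot g_j=0$ almost everywhere on $A$, for all $j$. Non-degeneracy forces $\nabla P(F)=0$ almost everywhere on $A$, which is a contradiction.
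\end{proof}

For the support we use a minimum principle. If $F$ avoids a ball, we restrict to a set on which it is nearly as close to the centre as possible. A Riesz product with $\eps\asymp1/\log T$ then moves it closer by a fixed amount. The essential point is that the gain and the loss in this move are estimated uniformly, however small the set is.

\begin{prop}\label{support}
If there are $\ell$ non-degenerate ample families of dissociated sets, then the support of $\mu$ is $\R^\ell$.
\end{prop}
\begin{proof}
Suppose not. After changing $c$, which does not affect the local limits, we may assume that $|F|\ge\varrho>0$ almost everywhere.

\emph{Step 1: localization.} By Fubini's theorem there is $\theta_0\in G$ such that the $g_j(\theta_0)$ almost surely form a basis. Hence there are $\eta>0$ and an open neighbourhood $U$ of $\theta_0$ such that, with probability greater than $\frac12$,
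\begin{equation}\label{event}
\min_{\xi\in\R^\ell,\,|\xi|=1}\max_j|\xi\cdot g_j(\theta_0)|>3\eta\qquad\text{and}\qquad\max_j\sup_{\theta\in U}|g_j(\theta)-g_j(\theta_0)|\le\eta .
\end{equation}
Choose a non-empty open set $U'$ with closure in $U$, and $L$ such that $|F|^2\le L$ on a subset of $U'$ of positive measure. Let $\Psi\ge0$ be continuous, equal to $0$ on $U'$ and to $L+1$ outside $U$. Put
\[
\Phi=|F|^2+\Psi,\qquad D=\operatorname{ess\,inf}\Phi\le L.
\]

Let $0<\delta<1$. The positive constants $\kappa,\kappa_1,C$ below do not depend on $\delta$. The set $\{\Phi<D+\delta\}$ has positive measure and lies in $U$. It has a subset $A$ of positive measure on which $|F-p|<\delta$, for some $p\in\R^\ell$ with $|p|\ge\varrho$. On the event \eqref{event}, the average of $p\cdot g_j$ over $A$ exceeds $2\eta\varrho$ in modulus for some $j$.

Convolving $1_A/\omega(A)$ with Bochner--Fej\'er kernels gives uniformly bounded approximations that converge in $L^1$. Thus we can fix a trigonometric polynomial $w\ge0$ with $\int w=1$, and an index $j$, such that
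\begin{equation}\label{w}
\int w\Phi<D+\delta,\qquad\int w|F-p|^2<\delta^2,\qquad\Prob\Big(\Big|p\cdot\int wg_j\Big|>\eta\varrho\Big)>\frac1{2\ell}.
\end{equation}
Let $S$ be the set of frequencies of $w$. It is finite and symmetric, and $|\wh w|\le1$.

\emph{Step 2: the Riesz product.} From now on $T\to\infty$ along the $j$th family, with $w$ and $p$ fixed. By \eqref{conv} and \eqref{w}, at least $|B_T|/(2\ell)\ge2\kappa T\log T$ elements $b\in B_T$ satisfy $|p\cdot\wh{wF}(b)|>\eta\varrho/T$. Choose $\kappa_1\in(0,c_0/2)$ so small that
\[
\X=S\cup\{0\}\cup\{\pm\lambda\mid\lambda\in\Lambda,\ \lambda\le\kappa_1T\}
\]
has $4|\X|\le\kappa T\log T$ for large $T$. By Lemma \ref{words}(ii), these elements $b$ contain a set $B$ with $|B|\ge\kappa T\log T$ such that
\begin{equation}\label{short}
\text{no non-zero word in $B$ of length at most $4$ has its value in $\X-\X$.}
\end{equation}
For $b\in B$ choose $x_b$ of modulus one so that $x_b\int w\,(p\cdot F)\,e_b$ is real and less than $-\eta\varrho/T$. Fix $\tau>0$, and let $R$ be the product \eqref{riesz} with $\eps=\tau/\log T$. Write $F=F_1+F_2$, where $F_1$ consists of the terms with frequency in $[-\kappa_1T,\kappa_1T]$.

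\emph{Step 3: low frequencies.} By \eqref{decay}, $\wh R(t)\to0$ for each $t\ne0$. Hence $\int fR\to\int f$ for every continuous $f$. Let $F_0$ be a fixed partial sum of $F$. By \eqref{short}, \eqref{decay}, and \eqref{sums},
\[
\int|F_1-F_0|^2R\le\|F-F_0\|_2^2+O(\eps^5\log^4T)=\|F-F_0\|_2^2+o(1).
\]
Apply the triangle inequality in $L^2(wR\,d\omega)$, let $T\to\infty$, and then let $F_0\to F$. This gives
\begin{equation}\label{low}
\int w(|F_1|^2+\Psi)R\to\int w\Phi,\qquad\int w|F_1-p|^2R\to\int w|F-p|^2,\qquad\int wR\to1.
\end{equation}

\emph{Step 4: the mean of $F_2$.} For large $T$, the frequencies of $wR_n$ lie in $[-(n+1)T,(n+1)T]$, and its coefficients are at most $2^n|S|$ in modulus. Insert $R=\sum\eps^nR_n$ in $\int w(p\cdot F_2)R$. The term $n=0$ vanishes for large $T$. In the term $n=1$ we may replace $F_2$ by $F$, because $b>c_0T>2\kappa_1T$. So this term is at most $-2\eps|B|\eta\varrho/T$. By the first bound in \eqref{sums}, the other terms contribute
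\[
\ll_{w,p}\sum_{n\ge2}(2\eps)^n\sum_{\kappa_1T<|s|\le(n+1)T}|\wh F(s)|\ll\sum_{n\ge2}(2\eps)^nn^2\log T=o(1).
\]
Therefore
\begin{equation}\label{mean}
\int w(p\cdot F_2)R\le-2\kappa\eta\varrho\tau+o(1).
\end{equation}

\emph{Step 5: the mean square of $F_2$.} Put $h(s)=|\wh{F_2}(s)|$ and $H(t)=\sum_sh(s)h(s-t)$. The function $H$ is even, and $H(t)\le H(0)\ll(\log T)/T$. Using $2h(s)h(s')\le h(s)^2+h(s')^2$, then \eqref{size} and \eqref{sums}, we find for $n\ge1$ that
\begin{equation}\label{H}
\sum_{|t|\le nT}H(t)\ll nT\sum_sh(s)^2\log(|s|+nT)\ll n^2\log^2T.
\end{equation}
The implied constants here depend on $\kappa_1$ but not on $w$. We estimate the terms
\[
I_n=\eps^n\Big|\int|F_2|^2wR_n\Big|\le\eps^n\sum_tH(t)\,|\wh{wR_n}(t)|
\]
separately. First, $I_0\le|S|H(0)=o(1)$, and
\[
\sum_{n\ge3}I_n\ll|S|\sum_{n\ge3}(2\eps)^nn^2\log^2T=o(1).
\]
For $n=1$, let $\sigma\in S$. By Cauchy's inequality and the thinness of $B$,
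\begin{align*}
\sum_{b\in B}H(b+\sigma)&=\sum_sh(s+\sigma)\sum_{b\in B}h(s-b)\le H(0)^{1/2}\Big(\sum_{b,b'\in B}H(b-b')\Big)^{1/2}\\
&\le H(0)^{1/2}\Big(|B|H(0)+4\sum_{|t|\le T}H(t)\Big)^{1/2}\ll\frac{(\log T)^{3/2}}{T^{1/2}}.
\end{align*}
So $I_1=o(1)$. For $n=2$, the words of length two with value in $t-S$ clash pairwise. Otherwise the difference of two of them would contradict \eqref{short}. By Lemma \ref{words}(i) there are at most four such words. Thus $|\wh{wR_2}(t)|\le4$, a bound free of $w$, and \eqref{H} gives $I_2\ll\eps^2\log^2T=\tau^2$. Altogether,
\begin{equation}\label{square}
\int w|F_2|^2R\le C\tau^2+o(1),
\end{equation}
with $C$ independent of $\delta$ and $\tau$.

\emph{Step 6: conclusion.} Since $\Phi\ge D$ almost everywhere,
\[
D\int wR\le\int w\Big(|F_1|^2+\Psi+2p\cdot F_2+2(F_1-p)\cdot F_2+|F_2|^2\Big)R.
\]
Apply Cauchy's inequality to the term $(F_1-p)\cdot F_2$ and let $T\to\infty$. By \eqref{w}, \eqref{low}, \eqref{mean}, and \eqref{square},
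\[
D\le D+\delta-4\kappa\eta\varrho\tau+2\delta\sqrt C\,\tau+C\tau^2 .
\]
Letting $\delta\to0$ gives $4\kappa\eta\varrho\le C\tau$, which is false for small $\tau$.
\end{proof}

\section{Applications of the main theorem}

\subsection{Proof of Corollaries \ref{races} and \ref{two}}
Our exponents are distinct, so \eqref{size} requires a mean square bound for multiplicities. Such bounds are well known, and we include the short proof.

\begin{lemma}\label{mult}
Let $K$ be a number field and assume GRH for $\zeta_K(s)$. If $m(\gamma)$ is the multiplicity of the zero $\frac12+i\gamma$, then $\sum_{0<\gamma\le T}m(\gamma)^2\ll_KT\log T$, the sum being over distinct ordinates.
\end{lemma}
\begin{proof}
Choose a smooth even real function $k$, supported in $[-1,1]$, such that $\tilde k(u)=\int k(v)e^{iuv}dv$ is non-negative on $\R$ and at least $1$ on $[-1,1]$. Write $-\zeta_K'/\zeta_K(s)=\sum c_nn^{-s}$. Then $c_n$ lies between $0$ and $[K:\Q]$ times the von Mangoldt function. For $T/2\le t\le3T$, the explicit formula \cite[Theorem 5.12]{IK} and Stirling's formula give
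\[
\sum_\gamma m(\gamma)\tilde k\big((\gamma-t)\log T\big)=O(1)-\frac2{\log T}\Re\sum_{n\le T}\frac{c_n}{n^{1/2+it}}\,k\Big(\frac{\log n}{\log T}\Big).
\]
Square and integrate over $t$. The right side contributes $O(T)$, by the mean value theorem for Dirichlet polynomials and $\sum_{n\le T}c_n^2/n\ll\log^2T$. On the left all terms are non-negative, and the diagonal gives at least $(\log T)^{-1}\sum_{T<\gamma\le2T}m(\gamma)^2$. Now sum dyadically.
\end{proof}

Let $\ell=\varphi(q)-1$, and list the reduced residues as $a_1,\dots,a_{\ell+1}$. Let $\phi(y)$ consist of the first $\ell$ coordinates of \eqref{vector} at $x=e^y$. The explicit formula (see \cite[Section 2]{RS} or \cite[Section 4]{ANS}) gives \eqref{ap} with $\Lambda=\Lambda_q$ and
\[
r(\gamma)=-\frac2{\frac12+i\gamma}\sum_{\chi\ne\chi_0}m_\chi(\gamma)v_\chi,\qquad v_\chi=\big(\overline\chi(a_1),\dots,\overline\chi(a_\ell)\big).
\]
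Here $m_\chi(\gamma)$ is the order of $L(s,\chi)$ at $\frac12+i\gamma$. Squares of primes and central zeros affect only $c$. The bounds \eqref{size} follow from the usual zero count and from Lemma \ref{mult} for the $q$th cyclotomic field.

The non-principal characters form a basis for the functions on reduced residues with sum zero. Hence the $v_\chi$ form a basis of $\C^\ell$. If $\gamma\ge1$ belongs only to $\chi$, then $r(\gamma)\in\C v_\chi$ and $|r(\gamma)|\ge1/\gamma$. So \eqref{hyp} provides the ample families required in Theorem \ref{main}.

The coordinates of \eqref{vector} sum to $o(1)$. Its limiting distribution is therefore the image of $\mu$ under a linear isomorphism from $\R^\ell$ to the hyperplane of sum zero. Within this hyperplane, a ball or a cone defined by an ordering is a non-empty open set, whose boundary lies in finitely many hypersurfaces. By Theorem \ref{main}, the set has positive measure and its boundary has measure zero. The sets defined by ties are closed and have measure zero. Corollary \ref{races} now follows from the portmanteau theorem.

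For Corollary \ref{two}(i), apply Theorem \ref{scalar} in the same way to the difference of two coordinates of \eqref{vector}. At an ordinate belonging only to $\chi$, its coefficient is
\[
-2m_\chi(\gamma)\frac{\overline\chi(a_1)-\overline\chi(a_2)}{\frac12+i\gamma},
\]
so the given family is ample. For (ii), apply Theorem \ref{scalar}(a) to $ye^{-y/2}(\pi(e^y)-\mathrm{Li}(e^y))$, for which $c=-1$ and $r(\gamma)=-2m(\gamma)/(\frac12+i\gamma)$. \qed

\subsection{Proof of Theorem \ref{mertens}}
The oscillation theorems that refine Ingham's (see \cite{BB}, \cite{Di}) use finite sets of ordinates of which no other ordinate is a combination with small coefficients. The following lemma extracts such a set from any large dissociated set, by random deletion. It uses only the first bound in \eqref{size}.

\begin{lemma}\label{delete}
Let $T\ge2$, let $B\subset\Lambda\cap(0,T]$ be dissociated, and put $\beta=\sum_{b\in B}1/b$. There is $B'\subset B$ with
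\[
\sum_{b\in B'}\frac1b\gg\frac{\beta^2}{\log^2T}
\]
such that no word in $B'$ of length at least two has its value in $\Lambda$.
\end{lemma}
\begin{proof}
Keep each letter independently with probability $p\le\frac18$. Then delete the largest letter of every surviving word of length $n\ge2$ with value $\lambda\in\Lambda$. This letter is at least $\lambda/n$, and $n\ge\lambda/T$. Since $np^n\le64p^24^{-n}$, Lemma \ref{words}(i) bounds the expected sum of the reciprocals of the deleted letters by
\[
\sum_{\lambda\in\Lambda}\frac1\lambda\sum_{\substack{\val W=\lambda\\|W|\ge2}}|W|p^{|W|}\le64p^2\sum_{\lambda\in\Lambda}\frac{2^{-\lambda/T}}\lambda\le Cp^2\log^2T.
\]
Take $p=\beta/(2C\log^2T)$. As $\beta\ll\log^2T$, this is at most $\frac18$ if $C$ is large. The expected sum over the remaining letters is at least $p\beta/2$.
\end{proof}

Let $f\in L^2(G)$ be real, with frequencies in $\pm\Lambda\cup\{0\}$. Form the product \eqref{riesz} over $B'$ with $\eps=\frac12$. Then $\wh R(b)=x_b/2$ for $b\in B'$, and $\wh R$ vanishes on the rest of $\Lambda$. For either sign we may therefore choose the $x_b$ so that
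\begin{equation}\label{test}
\int fR=\wh f(0)\pm\sum_{b\in B'}|\wh f(b)|.
\end{equation}
Now let $\Lambda$ be the set of positive ordinates of $\zeta(s)$, and let $B$ consist of the new ordinates up to $T$. By hypothesis,
\begin{equation}\label{beta}
\sum_{b\in B}\frac1b\ge\int_1^T\frac{d(t)}{t^2}\,dt\gg(\log T)^{2-\vartheta}.
\end{equation}

\medskip\noindent{\bf (i) Weighted sums of the M\"obius and Liouville functions.}
Let $E(y)$ be one of the functions \eqref{errors}, and suppose that $E(y)\le K$ for all $y\ge0$. A lower bound is treated in the same way. Put $\nu(s)=1$ in the M\"obius case and $\nu(s)=\zeta(2s)$ in the Liouville case. The Laplace transform $\tilde E(s)$ of $E$ equals
\[
\frac{\nu(s+\frac12)}{(s+\frac12-\alpha)\,\zeta(s+\frac12)}
\]
minus the polar term coming from $m_\alpha$ or $l_\alpha$. It is holomorphic for $\sigma=\Re s>0$ and has at most a simple pole at $0$, with residue $a_0$, say.

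By Landau's theorem \cite[Lemma 15.1]{MV}, the Laplace integral of $K-E\ge0$ converges for $\sigma>0$. Hence
\[
|K/s-\tilde E(s)|\le K/\sigma-\tilde E(\sigma)\ll1/\sigma\qquad(0<\sigma<1).
\]
Since $\nu(\rho)\ne0$, every zero $\rho=\frac12+i\gamma$ is simple. The residue of $\tilde E$ at $i\gamma$ is
\[
a_\gamma=\frac{\nu(\rho)}{(\rho-\alpha)\zeta'(\rho)}.
\]
Ingham's theorem \cite[Theorem 1]{In} states that the Fej\'er means formed from these residues lie between the lower and upper limits of $E$. Thus, for all $X>0$ and $y\in\R$,
\[
a_0+2\Re\sum_{0<\gamma<X}\Big(1-\frac\gamma X\Big)a_\gamma e^{i\gamma y}\le K.
\]
As $\iota(\R)$ is dense, the same inequality holds on $G$. Applying \eqref{test} and letting $X\to\infty$, we find that every set $B'$ as in Lemma \ref{delete} satisfies
\begin{equation}\label{bounded}
\sum_{b\in B'}|a_b|\le K-a_0 .
\end{equation}

On RH, Gonek \cite{Go} proved that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^2\ll T\log^4T$. Hence $\sum_{0<\gamma\le T}|\zeta'(\rho)|^2/\gamma\ll\log^5T$. If $C_1$ is large, the lower bound $(\log T)^{2-\vartheta}$ in \eqref{beta} therefore survives when we remove from $B$ all ordinates with $|\zeta'(\rho)|^2>C_1(\log T)^{3+\vartheta}$. Apply Lemma \ref{delete} to what remains. On RH we also have $|\zeta(2\rho)|\gg1/\log\log\gamma$ (see \cite[Theorem 14.9]{Ti}). Therefore
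\[
\sum_{b\in B'}|a_b|\gg\frac{(\log T)^{2-2\vartheta}}{(\log T)^{(3+\vartheta)/2}\log\log T}=\frac{(\log T)^{(1-5\vartheta)/2}}{\log\log T}.
\]
For large $T$ this contradicts \eqref{bounded}. Since $E$ is locally bounded, (i) follows.

\medskip\noindent{\bf (ii) The error term of the prime number theorem.}
Here $|\wh F(\gamma)|\gg1/\gamma$. By \eqref{beta} with $\vartheta=0$, Lemma \ref{delete} gives $\sum_{b\in B'}|\wh F(b)|\gg\log^2T$. Take $\log T=C_2\sqrt V$ with $C_2$ large. By \eqref{test} there is a Riesz product with $\int FR\ge2V$. Since $\int R=1$ and $0\le R\le2^{N(T)}$,
\[
V\le\int_{\{F>V\}}FR\le2^{N(T)}\|F\|_2\,\mu\big((V,\infty)\big)^{1/2}.
\]
As $N(T)\ll T\log T$, this is the required bound. The other sign in \eqref{test} gives the lower tail. \qed

\section{Construction of an obstructed race}

\begin{proof}[Proof of Theorem \ref{example}]
We use a random construction of Salem--Zygmund type. For large $n$ define $u_n$ by $\frac{u_n}{2\pi}\log\frac{qu_n}{2\pi e}=n$. Then $u_n\asymp n/\log n$ and $u_{n+1}-u_n\asymp1/\log n$. Let $k_0$ be large. For $k\ge k_0$ and $2^k\le n<2^{k+1}$, pick $q-2$ distinct multiples of $2^{-k}$ in $[u_n,u_{n+1})$. Assign them to the $q-2$ non-principal characters by a uniformly random bijection, independently for each $n$. The resulting sets $\Lambda_\chi$ have the stated counting function.

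Let $X_n(y)$ be the contribution of $[u_n,u_{n+1})$ to \eqref{series}. Since $a_1,a_2\not\equiv1$, we have $\sum_{\chi\ne\chi_0}(\overline\chi(a_1)-\overline\chi(a_2))=0$. Hence $\E X_n(y)=0$. Also $X_n(y)\ll k2^{-k}$ and $X_n'(y)\ll1$. The block
\[
Y_k(y)=\sum_{2^k\le n<2^{k+1}}X_n(y)
\]
has period $2^{k+1}\pi$ and derivative $O(2^k)$. For each $y$, Hoeffding's inequality gives
\[
\Prob\big(|Y_k(y)|>k^22^{-k/2}\big)\ll e^{-c_1k^2}
\]
with $c_1=c_1(q)>0$. Apply this at $O(8^k)$ points of spacing $4^{-k}$ covering a period, and for all pairs $a_1,a_2$. For each $k\ge k_0$ we obtain an assignment with $\sup_y|Y_k(y)|\ll k^22^{-k/2}$. If $k_0$ is large, these suprema sum to less than $\frac14$.

Finally, for the indices $n\ge2^{k_0}$ of the form $\lfloor j(\log j)^{2+\eps}\rfloor$, move the chosen points within $[u_n,u_{n+1})$ so that all the moved points, together with $1$, are linearly independent over $\Q$. The moved points are new, and each $\Lambda_\chi$ has $\gg T/(\log T)^{1+\eps}$ of them up to $T$. The sum of $1/u_n$ over these indices converges. So the move changes \eqref{series} by an absolutely and uniformly convergent series, of modulus less than $\frac14$ when $k_0$ is large.
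\end{proof}

\end{document}
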